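\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\qM}{$q$-matroid}
\newcommand{\id}{{\rm id}}
\newcommand{\subspace}[1]{\langle{#1}\rangle}
\newcommand{\ty}[1]{\textsf{#1}}
\newcommand{\qMat}[1]{\mbox{$q$-\textbf{Mat}$^{#1}$}}

\begin{document}

\title{Coproducts of $q$-Matroids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gluesing-Luerssen and Jany introduced six categories of \qM{}s and proved that exactly one of them has all binary coproducts.
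Its morphisms are the linear weak maps, and its coproduct is the direct sum of Ceria and Jurrius.
We give a short proof of this theorem from the rank axioms alone.
The universal property of the direct sum follows from one inclusion of subspaces.
In the other five categories, a few maps between uniform \qM{}s rule out a coproduct.
\end{abstract}

\section{Introduction}\label{S-Intro}

A \qM{} is a rank function on the subspaces of a vector space, subject to the analogues of the rank axioms for classical matroids.
These objects have been studied intensively since Jurrius and Pellikaan~\cite{JuPe18} related them to rank-metric codes.
One construction that does not carry over easily from the classical theory is the direct sum, because a subspace of $E_1\oplus E_2$ need not split along the two summands.
A definition was found by Ceria and Jurrius~\cite{CeJu24}.

Gluesing-Luerssen and Jany~\cite{GLJ23} characterized this direct sum by a universal property.
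They considered strong, weak, and rank-preserving maps, each with and without the requirement of linearity.
Their theorem says that the direct sum is a coproduct for linear weak maps, while in each of the other five categories some pair of representable \qM{}s has no coproduct.
The result is quoted in later work such as \cite{GLJDec,GLJRep}, and we know of no proof other than the original one.

That proof runs as follows.
For the positive part, the authors describe the circuits of the direct sum and show that a linear map which is not weak sends some circuit injectively onto an independent space \cite[Thm.~5.2, Lem.~5.4]{GLJ23}.
For the negative part, they first move a hypothetical coproduct to the ground space $E_1\oplus E_2$ \cite[Thm.~4.8]{GLJ23}.
They then treat the linear cases by determining the flats of a family of \qM{}s represented over~$\F_{q^4}$, and the nonlinear cases by a separate argument.

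In this paper we prove the whole theorem without circuits, independent spaces, cryptomorphisms, or the reduction of the ground space.
In Section~\ref{S-NoCopr} we show that two copies of the free \qM{} of rank~$1$ already fail to have a coproduct in four of the categories.
For linear strong maps, three quotient maps force a certain subspace of a coproduct to have rank at least~$3$, although it is the sum of two subspaces of rank at most~$1$.
In Section~\ref{S-lw} we read off the universal property of the direct sum from the formula for its rank function.
Finally, Section~\ref{S-Lclass} contains a complete proof of the variant for $\cL$-classes, which is sketched in \cite[Thm.~6.1]{GLJ23}.

The formula just mentioned is the $q$-analogue of the convolution of a submodular function with the cardinality function; see Edmonds~\cite{Ed70} and the survey~\cite{Na95}.
Section~\ref{S-lw} adapts the classical observation that such a convolution is the largest matroid rank function below the given function.
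Ingredients taken from~\cite{GLJ23} are pointed out where they occur.
None of our proofs relies on a cited result.

\medskip
\noindent\textbf{Notation:}
We fix $\F=\F_q$, and all vector spaces are finite-dimensional over~$\F$.
The set of subspaces of~$E$ is $\cL(E)$, and $V\leq W$ means that $V$ is a subspace of~$W$.
A direct sum $E_1\oplus E_2$ comes with embeddings $\iota_1,\iota_2$ and projections $\pi_1,\pi_2$, and we regard $E_i$ as a subspace of it.

\section{Basic Notions of $q$-Matroids}\label{S-Basics}

\begin{defi}
A \emph{\qM{}} $\cM=(E,\rho)$ consists of a vector space~$E$ and a \emph{rank function} $\rho:\cL(E)\longrightarrow\N_0$, which means that for all $V,W\in\cL(E)$
\begin{itemize}
\item[(R1)] $0\leq\rho(V)\leq\dim V$,
\item[(R2)] $\rho(V)\leq\rho(W)$ whenever $V\leq W$,
\item[(R3)] $\rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W)$.
\end{itemize}
A subspace~$F$ is a \emph{flat} if every subspace properly containing~$F$ has larger rank.
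\end{defi}

By (R1) and (R3), rank functions are \emph{subadditive}: $\rho(V+W)\leq\rho(V)+\rho(W)$.
We need two standard facts about flats.

\begin{rem}\label{R-Flats}
\leavevmode
\begin{itemize}
\item[(a)] Every subspace~$V$ lies in a flat of rank~$\rho(V)$.
Indeed, take a maximal subspace of this rank containing~$V$.
\item[(b)] If $F$ is a flat and $W\not\leq F$, then $\rho(W\cap F)<\rho(W)$.
Indeed, (R3) gives $\rho(W)-\rho(W\cap F)\geq\rho(W+F)-\rho(F)>0$.
\end{itemize}
\end{rem}

\begin{exa}\label{E-Uniform}
The \emph{uniform} \qM{} $\cU_k(E)$ has rank function $V\longmapsto\min\{k,\dim V\}$.
The flats of $\cU_1(E)$ are $0$ and~$E$, and in $\cU_2(\F^2)$ every subspace is a flat.
A \qM{} on~$\F^n$ is \emph{representable} if there is a matrix~$G$ over a finite extension of~$\F$ such that, for each matrix~$Y$ over~$\F$ with $n$ columns, the row space of~$Y$ has rank ${\rm rk}(GY^{\sf T})$.
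Thus $\cU_1(\F)$ and $\cU_1(\F^2)$ are represented by $(1)$ and by $(1\ \ \omega)$ with $\omega\in\F_{q^2}\setminus\F$, respectively.
\end{exa}

\section{Maps and Categories of $q$-Matroids}\label{S-Maps}

The following notions are from \cite[Secs.~3 and~4]{GLJ23}.

\begin{defi}
Let $\cM=(E,\rho)$ and $\cN=(\tilde E,\tilde\rho)$ be \qM{}s.
An \emph{$\cL$-map} is a map $\phi:E\longrightarrow\tilde E$, linear or not, under which the image of each subspace is a subspace.
As a map from~$\cM$ to~$\cN$, it is
\begin{itemize}
\item[(a)] \emph{strong} if the pre-image of each flat of~$\cN$ is a flat of~$\cM$,
\item[(b)] \emph{weak} if $\tilde\rho(\phi(V))\leq\rho(V)$ for each $V\leq E$,
\item[(c)] \emph{rank-preserving} if $\tilde\rho(\phi(V))=\rho(V)$ for each $V\leq E$.
\end{itemize}
We abbreviate these \emph{types} by \ty{s}, \ty{w}, \ty{rp}, and write \ty{l-s}, \ty{l-w}, \ty{l-rp} if $\phi$ is also required to be linear.
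For each of the six types~$\Delta$, the \qM{}s and the maps of type~$\Delta$ form a category \qMat{\Delta}.
\end{defi}

Our counterexamples use only the maps listed next.

\begin{exa}\label{E-Maps}
\leavevmode
\begin{itemize}
\item[(a)] An injective linear map $\cU_1(A)\longrightarrow\cU_1(B)$ is of all six types.
It sends nonzero subspaces to nonzero subspaces, and the pre-images of $0$ and~$B$ are $0$ and~$A$.
\item[(b)] The embeddings $\iota_1,\iota_2:\cU_1(\F)\longrightarrow\cU_2(\F^2)$ are of all six types.
On both sides, rank equals dimension and every subspace is a flat.
\item[(c)] Let $h:\F^2\longrightarrow\F$ satisfy $h(\lambda v)=\lambda h(v)$ for all $\lambda\in\F$ and $v\in\F^2$, and let $h^{-1}(0)$ be a subspace.
The image of a subspace is closed under scalar multiplication and hence is $0$ or~$\F$.
So $h$ is an $\cL$-map from $\cU_2(\F^2)$ to $\cU_1(\F)$.
It is weak because it does not increase dimensions, and strong because $h^{-1}(0)$ and $h^{-1}(\F)$ are subspaces.
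\end{itemize}
\end{exa}

Recall that morphisms $\xi_i:\cM_i\longrightarrow\cM$, $i=1,2$, form a \emph{coproduct} $(\cM,\xi_1,\xi_2)$ if every pair of morphisms $\alpha_i:\cM_i\longrightarrow\cN$ factors as $\alpha_i=\epsilon\circ\xi_i$ through exactly one morphism $\epsilon:\cM\longrightarrow\cN$.
We say that $\epsilon$ is \emph{induced} by $\alpha_1,\alpha_2$.
We can now state the theorem to be proved.

\begin{theo}[\mbox{\cite[Thms.~4.9, 4.10, 5.5]{GLJ23}}]\label{T-Main}
Let $q$ be any prime power.
\begin{itemize}
\item[(a)] For each $\Delta\in\{\ty{s},\ty{w},\ty{rp},\ty{l-s},\ty{l-rp}\}$, some pair of representable \qM{}s has no coproduct in \qMat{\Delta}.
\item[(b)] Any two \qM{}s have a coproduct in \qMat{\ty{l-w}}, namely their direct sum with the natural embeddings.
\end{itemize}
\end{theo}

\section{Non-Existence of Coproducts}\label{S-NoCopr}

The two results of this section, together with Example~\ref{E-Uniform}, give Theorem~\ref{T-Main}(a).
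We begin with the four categories in which one-dimensional ground spaces suffice.

\begin{theo}\label{T-Four}
Let $\Delta\in\{\ty{rp},\ty{l-rp},\ty{s},\ty{w}\}$.
Then $\cM_1=\cM_2=\cU_1(\F)$ have no coproduct in \qMat{\Delta}.
\end{theo}

\begin{proof}
Suppose $(\cM,\xi_1,\xi_2)$ is a coproduct, with $\cM=(E,\rho)$.
By Example~\ref{E-Maps}(b), the embeddings $\iota_1,\iota_2$ induce a morphism $\beta:\cM\longrightarrow\cU_2(\F^2)$.
Its image is a subspace containing both coordinate axes, so $\beta$ is surjective.

a) Let $\Delta\in\{\ty{rp},\ty{l-rp}\}$.
Since $\beta$ preserves ranks, $\rho(E)=2$.
But the two identity maps induce a rank-preserving map $\cM\longrightarrow\cU_1(\F)$, so $\rho(E)\leq1$.

b) Let $\Delta\in\{\ty{s},\ty{w}\}$.
By Example~\ref{E-Maps}(c), the maps
\[
   f(x,y)=x+y\qquad\text{and}\qquad
   g(x,y)=\begin{cases}x&\text{if }x\neq0,\\ y&\text{if }x=0\end{cases}
\]
are morphisms $\cU_2(\F^2)\longrightarrow\cU_1(\F)$.
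They satisfy $f\circ\iota_i=\id=g\circ\iota_i$ for $i=1,2$.
Thus $f\circ\beta$ and $g\circ\beta$ are both induced by the two identity maps, and so they are equal.
As $\beta$ is surjective, $f=g$.
This is false at $(1,-1)$.
\end{proof}

The map~$g$ also occurs, in a different role, in the proof of \cite[Thm.~4.10]{GLJ23}.
For linear strong maps we keep the pair of \qM{}s from \cite[Thm.~4.9]{GLJ23} and the idea of forcing too many flats.
Here the flats arise as kernels of maps to \qM{}s of rank~$1$, so that no computation is needed.

\begin{theo}\label{T-ls}
The \qM{}s $\cM_1=\cM_2=\cU_1(\F^2)$ have no coproduct in \qMat{\ty{l-s}}.
\end{theo}

\begin{proof}
Suppose $(\cM,\xi_1,\xi_2)$ is a coproduct, with $\cM=(E,\rho)$.
Write $\F^4=\F^2\oplus\F^2$ and define $\xi:\F^4\longrightarrow E$ by $\xi(x,y)=\xi_1(x)+\xi_2(y)$.

\underline{Claim 1:} $\rho(\xi(\F^4))\leq2$.\\
Fix a nonzero $x\in\F^2$.
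By Remark~\ref{R-Flats}(a), $\xi_i(x)$ lies in a flat~$F$ of rank at most~$1$.
Then $\xi_i^{-1}(F)$ is a nonzero flat of $\cU_1(\F^2)$ and hence equals~$\F^2$.
So $\rho(\xi_i(\F^2))\leq1$ for $i=1,2$, and the claim follows by subadditivity.

\underline{Claim 2:} If $K\lneq L\leq\F^4$ and $K$ meets both summands trivially, then $\rho(\xi(K))<\rho(\xi(L))$.\\
Let $p:\F^4\longrightarrow\F^4/K$ be the quotient map.
The maps $p\circ\iota_i$ are injective, so by Example~\ref{E-Maps}(a) they induce a linear strong map $\epsilon:\cM\longrightarrow\cU_1(\F^4/K)$.
Linearity gives $\epsilon\circ\xi=p$.
Hence the flat $\epsilon^{-1}(0)$ contains $\xi(K)$ but not $\xi(L)$.
Now apply (R2) and Remark~\ref{R-Flats}(b).

Claim~2 applies to each of the three steps of the chain
\[
   0\ \lneq\ \subspace{(1,0,1,0)}\ \lneq\ \{(x,x)\mid x\in\F^2\}\ \lneq\ \F^4.
\]
Thus $\rho(\xi(\F^4))\geq3$, which contradicts Claim~1.
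\end{proof}

\section{The Coproduct in \qMat{\ty{l-w}}}\label{S-lw}

We turn to Theorem~\ref{T-Main}(b).
Let $\cM_i=(E_i,\rho_i)$, $i=1,2$, be \qM{}s and $E=E_1\oplus E_2$.
The \emph{direct sum} $\cM_1\oplus\cM_2=(E,\rho)$ of \cite[Sec.~7]{CeJu24}, in the form given in \cite[Thm.~5.2]{GLJ23}, is defined by
\begin{equation}\label{e-rho}
   \rho(V)=\min_{X\leq V}\big(\tau(X)+\dim V/X\big),\quad\text{where }\ \tau(X)=\rho_1(\pi_1(X))+\rho_2(\pi_2(X)).
\end{equation}
The next fact is known.
To keep the paper self-contained we include the standard convolution argument.

\begin{prop}[\mbox{\cite[Sec.~7]{CeJu24}}]\label{P-Rank}
The map $\rho$ is a rank function.
\end{prop}

\begin{proof}
The function $\tau$ inherits (R2) and (R3) from $\rho_1$ and~$\rho_2$, because $\pi_i(X+Y)=\pi_i(X)+\pi_i(Y)$ and $\pi_i(X\cap Y)\leq\pi_i(X)\cap\pi_i(Y)$.
All terms in~\eqref{e-rho} are non-negative, and $X=0$ gives $\dim V$. This is (R1).
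Now let $X\leq V$ and $Y\leq W$ attain the minima defining $\rho(V)$ and $\rho(W)$.
If $V\leq W$, then $V/(V\cap Y)$ embeds in $W/Y$, and (R2) follows from
\[
   \rho(V)\leq\tau(V\cap Y)+\dim V/(V\cap Y)\leq\tau(Y)+\dim W/Y=\rho(W).
\]
For (R3), use $X+Y\leq V+W$ and $X\cap Y\leq V\cap W$ in~\eqref{e-rho}.
By the dimension formula the two codimensions add up to $\dim V/X+\dim W/Y$, and so
\[
   \rho(V+W)+\rho(V\cap W)\leq\tau(X+Y)+\tau(X\cap Y)+\dim V/X+\dim W/Y\leq\rho(V)+\rho(W).\qedhere
\]
\end{proof}

\begin{theo}\label{T-CoPr}
The triple $(\cM_1\oplus\cM_2,\iota_1,\iota_2)$ is a coproduct in \qMat{\ty{l-w}}.
\end{theo}

\begin{proof}
For $V\leq E_i$, the choice $X=V$ in~\eqref{e-rho} gives $\rho(V)\leq\rho_i(V)$. So $\iota_i$ is weak.

Let $\alpha_1,\alpha_2$ be linear weak maps from $\cM_1,\cM_2$ to $\cN=(\tilde E,\tilde\rho)$.
Exactly one linear map $\epsilon:E\longrightarrow\tilde E$ extends both, namely $\epsilon=\alpha_1\circ\pi_1+\alpha_2\circ\pi_2$.
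To see that it is weak, let $V\leq E$, let $X$ attain the minimum in~\eqref{e-rho}, and write $V=X\oplus Y$.
Then
\[
   \epsilon(V)\leq\alpha_1(\pi_1(X))+\alpha_2(\pi_2(X))+\epsilon(Y).
\]
Apply $\tilde\rho$, which is monotone and subadditive.
Using weakness of~$\alpha_i$ for the first two summands and (R1) for the third, we get
\[
   \tilde\rho(\epsilon(V))\leq\rho_1(\pi_1(X))+\rho_2(\pi_2(X))+\dim Y=\rho(V).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{T-Main}.
The proof in~\cite{GLJ23} makes the estimate $\tilde\rho(\epsilon(X))\leq\tau(X)$ for circuits~$X$.
Carrying along the complement~$Y$ is what makes the reduction to circuits unnecessary.

Two further properties of the direct sum are now immediate; compare \cite[Thm.~5.3, Rem.~5.7]{GLJ23}.

\begin{cor}
The function $\rho$ agrees with $\rho_i$ on $\cL(E_i)$ for $i=1,2$.
Moreover, $\tilde\rho\leq\rho$ for every rank function~$\tilde\rho$ on~$E$ that satisfies $\tilde\rho\leq\rho_i$ on $\cL(E_i)$ for $i=1,2$.
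\end{cor}

\begin{proof}
The projection $\pi_i$ is induced by the identity of~$\cM_i$ and a zero map, so it is weak.
For $V\leq E_i$ this gives $\rho_i(V)\leq\rho(V)$, and the reverse inequality was shown above.
For the second statement, the weak maps $\iota_i:\cM_i\longrightarrow(E,\tilde\rho)$ induce $\id_E$, which is therefore weak.
\end{proof}

\section{Coproducts for $\cL$-Classes}\label{S-Lclass}

Two $\cL$-maps lie in the same \emph{$\cL$-class} $[\phi]$ if each subspace has the same image under both.
The classes of the maps of type~$\Delta$, with $[\phi]\circ[\psi]=[\phi\circ\psi]$, are the morphisms of a category \qMat{[\Delta]}.
The proof of Theorem~\ref{T-Four} settles these categories as well, once it is combined with the rescaling of one summand used in \cite[Sec.~6]{GLJ23}.

\begin{theo}[\mbox{\cite[Thm.~6.1]{GLJ23}}]
All pairs of \qM{}s have a coproduct in \qMat{[\Delta]} if and only if $q=2$ and $\Delta=\ty{l-w}$.
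\end{theo}

\begin{proof}
If $q=2$, every $\cL$-map satisfies $\phi(\subspace{v})=\{0,\phi(v)\}$.
So each class consists of a single map, and Theorem~\ref{T-Main} applies.

Let $q>2$, and suppose two copies of $\cU_1(\F)$ have a coproduct~$\cM$.
As in the proof of Theorem~\ref{T-Four}, the embeddings induce a class $[\beta]:\cM\longrightarrow\cU_2(\F^2)$ with $\beta$ surjective, and part~a) of that proof excludes \ty{rp} and \ty{l-rp}.
For the other four types, choose $\lambda\in\F\setminus\{0,1\}$ and set $f(x,y)=x+y$ and $g(x,y)=x+\lambda y$.
Both maps are linear, and they are strong and weak by Example~\ref{E-Maps}(c).
Since $[f\circ\iota_i]=[\id]=[g\circ\iota_i]$ for $i=1,2$, uniqueness gives $[f\circ\beta]=[g\circ\beta]$.
Pick $v$ with $\beta(v)=(1,-1)$.
The subspace $\beta(\subspace{v})$ has at most $q$ elements and so equals $\subspace{(1,-1)}$.
Hence $f\circ\beta$ maps $\subspace{v}$ to~$0$, whereas $g\circ\beta$ maps it to~$\F$, a contradiction.
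\end{proof}

\section*{Open Problem}
Theorem~\ref{T-ls} concerns a single pair, and its proof uses that both ground spaces have dimension at least~$2$.
Which pairs of \qM{}s do have a coproduct in \qMat{\ty{l-s}}?

\end{document}
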